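\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\ }}{\mbox{\ $\blacksquare$}\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\hH}{\hat{H}}
\newcommand{\hI}{\hat{I}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title{The Capacity of Private Information Retrieval from Arbitrary Linear Codes: A Formula for Two Messages and Undecidability for Three}
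\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) of one of $M$ messages from $N$ non-colluding databases, where every message is stored with a given $(N,K)$ linear code. Banawan and Ulukus showed that for MDS codes the capacity depends only on $K/N$ and $M$. For general linear codes the capacity has remained open. We determine it for $M=2$: it equals $K/(K+\gamma)$, where $\gamma$ is the value of a zero-sum game on the information sets of the code and can be computed in polynomial time. We then prove that no such answer exists for more messages. For every fixed $M\geq 3$, and in the limit $M\to\infty$, it is undecidable whether the capacity of a given binary linear code equals a given rational number. Both results cover all retrieval schemes, linear or not. Finally, we construct linear codes over prime fields for which a nonlinear scheme has rate at least $1/3$, while every linear scheme has rate $O(1/\sqrt{K})$ once $M\geq K$.
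\end{abstract}

\section{Introduction}

In private information retrieval (PIR), introduced by Chor et al.\ \cite{Chor}, a user obtains one of $M$ messages from $N$ databases and no single database learns which one. When the messages are long, the natural measure of efficiency is the number of desired symbols per downloaded symbol. Its supremum is the PIR capacity. Sun and Jafar \cite{SunJafar} found the capacity when every database holds a copy of every message.

Storage systems use erasure codes to save space, and PIR from coded databases was taken up in \cite{Shah,Chan,Tajeddine}. Banawan and Ulukus \cite{BU} proved that if each message is stored with an $(N,K)$ MDS code, then the capacity is
\begin{align}\label{mds}
\left(1+\frac{K}{N}+\cdots+\frac{K^{M-1}}{N^{M-1}}\right)^{-1}
\end{align}
whichever MDS code is used. Many storage codes, such as locally repairable codes and almost all binary codes, are not MDS. This raises the question of the capacity of an arbitrary linear code. Kumar et al.\ \cite{Kumar} gave schemes for arbitrary linear codes and showed that (\ref{mds}) is achieved whenever the coordinates can be covered evenly by information sets; see also \cite{Transitive}. Lin et al.\ \cite{Lin} proved the matching converse for that class and improved the achievable rates outside it by downloading unequal amounts from the databases. To our knowledge, the capacity of a general linear code has not been found for any $M\geq2$. Recent work treats variants of the MDS problem, such as joint encoding of the messages \cite{SunTian,Xu} and colluding or faulty databases \cite{SunZhang}. A related question is whether linear retrieval schemes suffice. They achieve (\ref{mds}). Nonlinear schemes are known to save storage \cite{Multiround,TianSunChen}, but in those examples the storage code is itself nonlinear.

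In this paper, we keep the model of \cite{BU} and remove the MDS assumption. For two messages we obtain the capacity of every linear code. For three or more messages we show that determining the capacity exactly is an undecidable problem, already for binary codes. We also show that linear schemes can miss the capacity by an arbitrarily large factor.

For the undecidability result, we turn a word in a finitely presented group into a binary code and a rational upper bound on its capacity. The bound is tight if and only if the word differs from the identity. The code has a lightly protected part, where interference can be canceled only with help from a heavily replicated part. In a scheme that approaches the bound, the answers that provide this help must be close to linear functions. We prove this with the theorem of Gowers, Green, Manners and Tao \cite{GGMT} on Marton's conjecture. The resulting subspaces satisfy prescribed inclusion and independence relations, and these relations encode the group.

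Undecidability is known for network coding and conditional independence implication \cite{Li,KY}, and for approximate representability of matroids by subspaces \cite{KY}. The passage from groups to subspaces in Appendix~\ref{app:group} is the classical construction of von Staudt and Dowling, used for this purpose by K\"uhne and Yashfe \cite{KY}. The use of a solvable group to obtain approximate representations also comes from \cite{KY,Slofstra}. Our contribution is the reduction from subspace relations to PIR capacity. The nonlinear scheme rests on the repair method of Con and Tamo \cite{ConTamo}.

\section{System Model}

Write $[n]=\{1,\ldots,n\}$. The messages $W_1,\ldots,W_M$ are independent and uniform on $\F_q^{\tL\times K}$, and entropies are in $q$-ary units. The storage code is given by a generator matrix
\begin{align}
\bH=\begin{bmatrix}\bh_1&\cdots&\bh_N\end{bmatrix}\in\F_q^{K\times N},\qquad \rank\bH=K .
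\end{align}
Each row of each message is encoded with $\bH$, so database $n$ stores
\begin{align}
\by_n=(W_1\bh_n,\ldots,W_M\bh_n)\in\F_q^{M\tL}.
\end{align}
An \emph{information set} is a set of $K$ databases whose columns are linearly independent.

To retrieve $W_\theta$, the user draws queries $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$ from finite sets, independently of the messages. Database $n$ returns $A_n^{[\theta]}=\phi_n(Q_n^{[\theta]},\by_n)$, where $\phi_n$ is an arbitrary function. The scheme is \emph{linear} if $\phi_n$ is linear in $\by_n$ for each query. The privacy constraint is that, for each $n$, the distribution of $Q_n^{[\theta]}$ does not depend on $\theta$. The reliability constraint is
\begin{align}
H\big(W_\theta\,|\,A_1^{[\theta]},\ldots,A_N^{[\theta]},Q_1^{[\theta]},\ldots,Q_N^{[\theta]}\big)=0 .
\end{align}
The download per row and the retrieval rate are
\begin{align}
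D=\frac{1}{\tL}\sum_{n=1}^N H\big(A_n^{[\theta]}\big),\qquad R=\frac{K}{D}.
\end{align}
By privacy they do not depend on $\theta$. The capacity $C_M(\bH)$ is the supremum of $R$ over all $\tL$ and all schemes. Fixing one message to a suitable value shows that $C_M(\bH)$ does not increase with $M$. We denote its limit by $C_\infty(\bH)$.

Our schemes have zero error and answers in fixed alphabets, and we bound $H(A_n^{[\theta]})$ by the logarithm of the alphabet size. Our converses bound $H(A_n^{[\theta]}|Q_n^{[\theta]})$, and a vanishing error probability would add only $o(1)$ terms to them. The results therefore also hold for the other customary definitions of the rate.

\section{Main Results}

Let $\cP\subset\mathbb{R}^N$ be the convex hull of the indicator vectors of the information sets, and let
\begin{align}\label{gamma}
\gamma(\bH)=\min_{p\in\cP}\ \max_{\cB}\ \sum_{n\in\cB}p_n ,
\end{align}
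where $\cB$ ranges over the information sets. This is the value of the game in which two players each choose an information set and the first pays the size of the intersection.

\begin{theorem}\label{thm:two}
For every linear code over every finite field,
\begin{align}
C_2(\bH)=\frac{K}{K+\gamma(\bH)} .
\end{align}
\end{theorem}

\begin{theorem}\label{thm:und}
Fix $M\in\{3,4,\ldots\}\cup\{\infty\}$. No algorithm decides, given a binary generator matrix $\bH$ and a rational number $R$, whether $C_M(\bH)=R$. This remains true under the promise that $C_M(\bH)\leq R$.
\end{theorem}

\begin{theorem}\label{thm:nonlin}
For every $k\geq2$ and every sufficiently large prime $q$, there is a linear code over $\F_q$ with $K=k^2+k$ and $N=4k^2+k+1$ such that $C_M(\bH)\geq 1/3$ for all $M$, while every linear scheme has rate less than $2/k$ when $M\geq k^2$.
\end{theorem}

Some remarks are in order. For $p\in\cP$ we have $\max_\cB\sum_{n\in\cB}p_n\geq\sum_np_n^2\geq K^2/N$. Hence $C_2(\bH)$ is at most (\ref{mds}), with equality exactly when the constant vector $K/N$ lies in $\cP$. The linear program (\ref{gamma}) can be solved in polynomial time, since the greedy algorithm and submodular minimization supply separation oracles \cite{Schrijver}.

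Theorem~\ref{thm:und} shows that Theorem~\ref{thm:two} has no counterpart for any larger $M$. The capacity of a general binary code is not the value of any linear or semidefinite program, of any size, that can be computed from $\bH$, because such a value can be compared with a rational number. The schemes in the proof are linear, so the theorem holds for the linear capacity as well. It concerns exact values, and it does not exclude an algorithm that approximates the capacity.

In Theorem~\ref{thm:nonlin}, the linear schemes may use any message length. Thus the optimality of linear retrieval in \cite{SunJafar,BU} is a property of the codes considered there, and does not follow from linearity of the storage.

\section{Achievability Proof}

\subsection{Achievable Scheme for $M=2$}

Let $p$ be a rational minimizer in (\ref{gamma}). Choose $\tL$ and information sets $\cB_1,\ldots,\cB_{\tL}$ such that each $n$ lies in exactly $p_n\tL$ of them. List the databases by non-increasing $p_n$, and let $\cB^*$ consist of those whose column is outside the span of the earlier columns. Then $\cB^*$ is an information set.

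\begin{enumerate}
\item \textit{Permutation:} The user permutes the rows of the two messages uniformly and independently. Call the permuted desired rows $a_i$ and the permuted undesired rows $b_i$.
\item \textit{Assignment:} Database $n$ is assigned the $p_n\tL$ rows $a_i$ with $n\in\cB_i$, and the $p_n\tL$ rows $b_i$ with $i\leq p_n\tL$.
\item \textit{Download:} A database in $\cB^*$ returns its coded symbol of every assigned row. For any other database, the assigned desired rows are matched with the assigned undesired rows, and it returns the sum of the two coded symbols of each matched pair.
\item \textit{Decoding:} If $n\notin\cB^*$, then $\bh_n$ is a combination of columns $\bh_{n'}$ with $n'\in\cB^*$ and $p_{n'}\geq p_n$. So the user can compute and cancel $b_i\bh_n$ for all $i\leq p_n\tL$. Each $a_i$ is then known on the information set $\cB_i$.
\end{enumerate}

For either value of $\theta$, database $n$ sees two independent uniform lists of $p_n\tL$ distinct rows, so the scheme is private. Its download is $D\leq K+\sum_{n\in\cB^*}p_n\leq K+\gamma(\bH)$.

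\subsection{The Storage Code for $M\geq3$}\label{sec:code}

A \emph{subspace system} consists of a finite set $J$ of variables, an acyclic set of arcs $j\to j'$ on $J$, and a list of nonempty \emph{blocks} $S_1,\ldots,S_s\subseteq J$, with repetitions allowed. It is \emph{$\Delta$-regular} if each variable lies in exactly $\Delta$ blocks. An arc asks for an inclusion of subspaces, and a block asks for a direct sum of a standard dimension. We use one form of this request for the converse and a stronger form for achievability.

The system is \emph{solvable} if, for a sequence of numbers $t\to\infty$, there are subspaces $(V_j)_{j\in J}$ of finite-dimensional binary vector spaces such that, for all arcs $j\to j'$ and all blocks $S_i$,
\begin{align}\label{solvable}
\dim(V_j+V_{j'})=\dim V_{j'}+o(t),\quad \dim\sum_{j\in S_i}V_j=t+o(t),\quad \sum_{j\in S_i}\dim V_j=t+o(t).
\end{align}
It is \emph{realizable} if there are positive integers $c_j$ that add up to $6$ on every block and, for a sequence of integers $u\to\infty$, subspaces $V_j\subseteq\F_2^{12u}$ such that, for all variables, arcs and blocks,
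\begin{align}\label{realizable}
c_ju\leq\dim V_j\leq c_ju+o(u),\qquad V_j\subseteq V_{j'},\qquad \dim\sum_{j\in S_i}V_j\geq6u .
\end{align}

Kharlampovich \cite{Kharlampovich} constructed a finitely presented solvable group whose word problem is undecidable. Fix such a group $\Gamma$. The following lemma is proved in Appendix~\ref{app:group}.

\begin{lemma}[From words to subspaces]\label{lem:group}
Given a word $w$ in the generators of $\Gamma$ and an integer $\Delta_0$, one can compute a $\Delta$-regular subspace system with $\Delta\geq\Delta_0$ that is realizable if $w\neq1$ in $\Gamma$, and is not solvable if $w=1$ in $\Gamma$.
\end{lemma}

Now take any $\Delta$-regular system. For finite $M\geq3$, assume $\Delta\geq M-1$ and put $\ell=M-2$. For $M=\infty$, put $\ell=1$. Let
\begin{align}
\lambda=\frac{(\Delta+1)\ell}{\Delta}>1 .
\end{align}
For finite $M$ we have $M-2<\lambda<M-1$.

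We describe the encoding of one row. Each block $S_i$ has two bits $v_i,z_i$. Each variable $j$ has $(\Delta+1)\ell$ \emph{helpers}, and each helper $e$ has a bit $y_e$. The helpers of $j$ are split into $\Delta+1$ \emph{branches} of size $\ell$: a branch $\cE_{j,0}$, and a branch $\cE_{j,i}$ for each $i$ with $j\in S_i$. Fix a helper $e_j\in\cE_{j,0}$. The bits satisfy
\begin{align}\label{parity}
\sum_{e\in\cE_{j,0}}y_e+\sum_{e\in\cE_{j,i}}y_e+\sum_{j':\,j\to j'}y_{e_{j'}}=v_i,\qquad i\in[s],\ j\in S_i .
\end{align}
These equations are independent, since $\cE_{j,i}$ occurs in only one of them. Their solution space has dimension
\begin{align}
K=2s+|J|\big((\Delta+1)\ell-\Delta\big),
\end{align}
and we identify it with $\F_2^K$ by any basis. Each $y_e$ is stored on $13$ databases. For each $i$, two more databases, called \emph{pair $i$}, store $z_i$ and $z_i'=z_i+v_i$. The helper bits determine all $v_i$ and have rank $K-s$, and the whole generator matrix $\bH$ has rank $K$. Define
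\begin{align}
D^*=\begin{cases}K+s(M-1+\lambda)/2, & 3\leq M<\infty,\\ K+s(1+\lambda), & M=\infty.\end{cases}
\end{align}

We will prove two statements.
\begin{itemize}
\item[(A)] If the system is realizable, then $C_M(\bH)\geq K/D^*$.
\item[(B)] We always have $C_M(\bH)\leq K/D^*$, and equality implies that the system is solvable.
\end{itemize}
For the system of Lemma~\ref{lem:group}, they show that $C_M(\bH)=K/D^*$ if $w\neq1$ and $C_M(\bH)<K/D^*$ if $w=1$. Since $\bH$ and $K/D^*$ are computed from $w$, Theorem~\ref{thm:und} follows.

\subsection{Achievable Scheme for $M\geq3$}\label{sec:scheme}

Let $M$ be finite. Take subspaces as in (\ref{realizable}) and let $\tL=12u$. Let the rows of $\bV_j$ be a basis of $V_j$, and let $\bV_j'$ consist of the first $u$ rows. Split the rows of the $\tL\times\tL$ identity matrix into twelve equal parts $\bE_1,\ldots,\bE_{12}$, and also into four equal parts $\bF_1,\ldots,\bF_4$. Let $\bR_j$ be a matrix of the same size as $\bV_j$ that has full row rank and whose first $u$ rows are $\bE_1+\bE_2$.

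\begin{enumerate}
\item \textit{Scrambling:} The user draws independent uniform invertible $\tL\times\tL$ matrices $\Pi_1,\ldots,\Pi_M$. For any code bit $y$, let $y^{[m]}\in\F_2^{\tL}$ list its values on the rows of $\Pi_mW_m$, and let $\bar y=\sum_{m\neq\theta}y^{[m]}$.

\item \textit{Download from the helpers:} For each helper $e$ of each variable $j$, the first copy returns
\begin{align}\label{first}
\bR_jy_e^{[\theta]}+\bV_j\bar y_e .
\end{align}
Fix $K-s$ helpers whose bits are linearly independent. For each of them, the other twelve copies return
\begin{align}\label{others}
(\bE_1+\bE_2+\bE_k)y_e^{[\theta]}+\bV_j'\bar y_e,\qquad k\in[12].
\end{align}

\item \textit{Decoding the helpers:} Adding (\ref{others}) to the first $u$ entries of (\ref{first}) gives $\bE_ky_e^{[\theta]}$. The user thus learns $y_e^{[\theta]}$ for the $K-s$ chosen helpers, hence for all helpers, and hence all $v_i^{[\theta]}$. Now (\ref{first}) gives every $\bV_j\bar y_e$. Since $V_j\subseteq V_{j'}$ along arcs, (\ref{parity}) then gives $\bV_j\bar v_i$ for all $j\in S_i$.

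\item \textit{Download from the pairs:} For each $i$, choose $3u\times\tL$ matrices $\bT_i,\bT_i'$ whose $6u$ rows are independent vectors of $\sum_{j\in S_i}V_j$. The two databases of pair $i$ return, respectively,
\begin{align}
&\bF_1z_i^{[\theta]},\qquad \bT_iz_i^{[m]}\ \ (m\neq\theta),\qquad \bF_2z_i^{[\theta]}+\bT_i'\bar z_i,\\
&\bF_3z_i'^{[\theta]},\qquad \bT_i'z_i'^{[m]}\ \ (m\neq\theta),\qquad \bF_4z_i'^{[\theta]}+\bT_i\bar z_i',
\end{align}
with the first $M$ items listed in the order of the messages.

\item \textit{Decoding the pairs:} From step 3 the user knows $\bT_i\bar v_i$ and $\bT_i'\bar v_i$. It computes $\bT_i'\bar z_i=\bT_i'\bar z_i'+\bT_i'\bar v_i$ and $\bT_i\bar z_i'=\bT_i\bar z_i+\bT_i\bar v_i$, and cancels them. As $v_i^{[\theta]}$ is known, this gives all four quarters of $z_i^{[\theta]}$, and $W_\theta$ is decoded.
\end{enumerate}

Each query consists of one matrix per message. Their common size, and the rule by which the answer is formed from them, depend only on the database. The $m$th matrix is a fixed matrix of full row rank multiplied by $\Pi_m$. So the $M$ matrices are independent and uniform among matrices of full row rank, whatever $\theta$ is, and the scheme is private.

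\subsection{Calculation of the Achievable Rate}

By regularity, $\Delta\sum_jc_j=6s$. The answers (\ref{first}) therefore have total length
\begin{align}
(\Delta+1)\ell\sum_j\dim V_j=6\lambda su+o(u).
\end{align}
The answers (\ref{others}) have total length $(K-s)\tL$, and each pair returns $6u(M+1)$ bits. Hence
\begin{align}
D\leq\frac{\lambda s}{2}+K-s+\frac{s(M+1)}{2}+o(1)=D^*+o(1),
\end{align}
which proves (A) for finite $M$.

For $M=\infty$ we give a scheme that works for any number of messages. Take $\tL=6u$ and draw a uniform $12u\times M\tL$ matrix $\mathbf{Z}$. For a code bit $y$, now let $\bar y$ be $\mathbf{Z}$ times the vector of its $M\tL$ values, and let $y^{[\theta]}$ list its values on $W_\theta$. The first copy of each helper of $j$ returns $\bV_j\bar y_e$. For each of the $K-s$ chosen helpers, six other copies return $\bV_j'\bar y_e$ plus one sixth of $y_e^{[\theta]}$ each. Pair $i$ returns $\bT\bar z_i$ and $\bT\bar z_i'+z_i'^{[\theta]}$, where $\bT$ stacks $\bT_i$ and $\bT_i'$. The user obtains $\bT\bar v_i$ as before and decodes. Every query matrix is uniform, and $D\leq\lambda s+(K-s)+2s+o(1)=D^*+o(1)$. This completes the proof of (A).

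\subsection{A Nonlinear Scheme}\label{sec:nonlin}

The next lemma is an instance of the nonlinear repair of Reed--Solomon codes due to Con and Tamo \cite{ConTamo}. A proof is included in Appendix~\ref{app:repair}.

\begin{lemma}[Nonlinear repair]\label{lem:repair}
Fix $r\geq2$. For every sufficiently large prime $q$ there are $t\in\F_q\setminus[2r]$ and functions $\mu_1,\ldots,\mu_{2r}$ on $\F_q$, each taking at most $q^{1/r}$ values, such that $\mu_1(f(1)),\ldots,\mu_{2r}(f(2r))$ determine $f(t)$ for every polynomial $f$ of degree less than $r$.
\end{lemma}

For Theorem~\ref{thm:nonlin}, let $r=k^2$. A message row consists of a polynomial $f$ of degree less than $r$ and symbols $z_1,\ldots,z_k$. Each of $f(1),\ldots,f(2r)$ is stored on two databases, which we again call helpers. Another $k+1$ databases store $z_1,\ldots,z_k$ and $z_0=f(t)-z_1-\cdots-z_k$.

Take $\tL=1$, so that $\by_n\in\F_q^M$. Let $f_m$ be the polynomial of $W_m$, and let $\mathbf{e}_\theta$ be the $\theta$th unit vector. Each round below uses a fresh uniform vector $\xi\in\F_q^M$.
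\begin{enumerate}
\item \textit{Retrieving the polynomial:} For each $j\in[r]$, the two copies of $f(j)$ receive $\xi$ and $\xi+\mathbf{e}_\theta$, and return the inner products with their content. The difference is $f_\theta(j)$.
\item \textit{Retrieving the other symbols:} For each $i\in[k]$, the database of $z_i$ receives $\xi+\mathbf{e}_\theta$ and those of the other $z_{i'}$, $0\leq i'\leq k$, receive $\xi$. Their inner products add up to the desired $z_i$ plus $g(t)$, where $g=\sum_m\xi_mf_m$. For each $j\in[2r]$, the first copy of $f(j)$ also receives $\xi$ and returns $\mu_j(g(j))$. By Lemma~\ref{lem:repair}, the user can cancel $g(t)$.
\end{enumerate}
Each database sees independent uniform vectors, and $D\leq2r+k(k+1+2)=3K$. Hence $C_M(\bH)\geq1/3$.

\section{Examples}

\subsection{A (5,3) Code with $M=2$}

Let the columns of $\bH$ be $\mathbf{e}_1,\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3,\mathbf{e}_2+\mathbf{e}_3$. An information set consists of one of the first two databases and two of the last three. So $p=(\frac12,\frac12,\frac23,\frac23,\frac23)$ is optimal and $\gamma=\frac{11}{6}$. Table~\ref{tab} shows the scheme with $\tL=6$ and $\cB^*=\{1,3,4\}$. It retrieves $18$ symbols with $29$ downloads. The capacity $\frac{18}{29}$ is below the value $\frac58$ for a $(5,3)$ MDS code.

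\begin{table}[h]
\centering
\caption{Queries for the (5,3) code. Database $n$ multiplies each entry by $\bh_n$.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
DB1&DB2&DB3&DB4&DB5\\ \hline
$a_1,\ b_1$&$a_4+b_1$&$a_1,\ b_1$&$a_3,\ b_1$&$a_1+b_1$\\
$a_2,\ b_2$&$a_5+b_2$&$a_2,\ b_2$&$a_4,\ b_2$&$a_2+b_2$\\
$a_3,\ b_3$&$a_6+b_3$&$a_3,\ b_3$&$a_5,\ b_3$&$a_5+b_3$\\
&&$a_4,\ b_4$&$a_6,\ b_4$&$a_6+b_4$\\ \hline
\end{tabular}
\end{table}

\subsection{A (43,5) Code with $M=3$}

Take one variable, no arcs, and two blocks that both consist of this variable. Then $\Delta=2$, $\ell=1$ and $\lambda=\frac32$. The code stores $13$ copies of each of $y_0,y_1,y_2$, and the pairs $(z_1,z_1+y_0+y_1)$ and $(z_2,z_2+y_0+y_2)$. Any $V$ of dimension $6u$ realizes the system. The three helpers reveal their interference on the same subspace $V$, and this serves both pairs. Per row, the user downloads $3+\frac32$ bits from the helpers and $2$ bits from each pair. By (A) and (B), $C_3(\bH)=\frac{10}{17}$.

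\section{Converse Proof}

\subsection{Notation and Basic Facts}

We drop the superscript $\theta$, and write $\cq$ and $A$ for all queries and all answers of a retrieval. For $\cM\subseteq[M]$, independence of the queries and the messages gives
\begin{align}\label{privacy}
H(A_n|W_\cM,\cq)=H(A_n|W_\cM,Q_n),
\end{align}
and by privacy this quantity does not depend on the desired index.

Let $\theta$ be uniform on $[M]$, and put
\begin{align}
\omega=(\theta,\cq,W_\theta),\qquad \hH(\cdot)=\frac1{\tL}H(\cdot\,|\,\omega).
\end{align}
We define $\hH(\cdot|\cdot)$ and $\hI$ in the same way. Inside these quantities, the name of a code symbol stands for the vector of its $(M-1)\tL$ values on the undesired messages. Given $\omega$, each answer is a fixed function of this vector for the stored symbol. In particular, databases with linearly independent columns have independent answers given $\omega$. Reliability gives
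\begin{align}\label{basic}
D\geq\frac1{\tL}H(A|\cq,\theta)=K+\hH(A).
\end{align}

\subsection{Converse Proof for $M=2$}

Let $a_n=H(A_n|W_2,\cq)/\tL$, and let $F\subseteq[N]$. If $W_1$ is desired, it is determined by the queries, the contents of $F$ and the answers outside $F$. Hence
\begin{align}\label{cut}
\sum_{n\notin F}a_n\geq\frac1{\tL}H(W_1|\by_F,W_2)=K-\rank(\bh_n:n\in F).
\end{align}
By Edmonds' description of matroid polyhedra \cite[Chs.~40 and 44]{Schrijver}, a nonnegative vector $a$ satisfies (\ref{cut}) for all $F$ if and only if $a\geq p$ coordinatewise for some $p\in\cP$.

Now let $W_2$ be desired. The numbers $a_n$ are unchanged by (\ref{privacy}). For any information set $\cB$, the answers of $\cB$ are independent given $(W_2,\cq)$, so
\begin{align}
D\geq K+\frac1{\tL}H(A|W_2,\cq)\geq K+\sum_{n\in\cB}a_n\geq K+\sum_{n\in\cB}p_n .
\end{align}
Maximizing over $\cB$ gives $D\geq K+\gamma(\bH)$, which completes the proof of Theorem~\ref{thm:two}.

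\subsection{Converse Proof for $M\geq3$}

We prove the inequality in (B). Consider any scheme for the code of Section~\ref{sec:code}, with any finite number $M\geq3$ of messages. Let $X_e$ collect the answers of the $13$ copies of helper $e$. Let $X$ collect all $X_e$, and let $v=(v_1,\ldots,v_s)$.

Call a set $\cK$ of helpers \emph{standard} if, for each variable, it contains one whole branch and all but one helper of every other branch. The bits $(v,y_\cK)$ determine all helper bits. Indeed, suppose the helpers of all $j'$ with $j\to j'$ are known. Then (\ref{parity}) gives the differences of the branch sums of $j$, the whole branch gives one of these sums, and the missing helpers of $j$ follow. The arcs are acyclic, so induction applies. Since $(v,y_\cK)$ consists of $K-s$ bits, these bits are linearly independent.

\begin{lemma}[Cost of help]\label{lem:help}
With $\cK$ uniform among the standard sets,
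\begin{align}\label{identity}
\hH(X)-\lambda\hI(X;v)=\lambda\,\mathbb{E}_\cK\hH(X|X_\cK,v)+(\lambda-1)\Big(\sum_e\hH(X_e)-\hH(X)\Big).
\end{align}
Both terms on the right are nonnegative.
\end{lemma}
\begin{Proof}
By the independence just noted, $\hH(X|v)=\sum_{e\in\cK}\hH(X_e)+\hH(X|X_\cK,v)$. Each helper is missing from $\cK$ with probability $\frac{\Delta}{(\Delta+1)\ell}=\frac1\lambda$. Average over $\cK$ and substitute in $\hH(X)-\lambda\hI(X;v)=\lambda\hH(X|v)-(\lambda-1)\hH(X)$.
\end{Proof}

For $0\leq m\leq M$, let $a_i(m)$ be the average, over the sets $\cM$ of $M-m$ messages, of
\begin{align}
\frac1{\tL}\sum_{n\in\text{pair }i}H(A_n|W_\cM,\cq).
\end{align}
The sequence $a_i(m)$ is non-decreasing and $a_i(0)=0$. It is concave, because $H(A_n|W_\cM,\cq)=H(A_n,W_\cM|\cq)-|\cM|K\tL$ is submodular in $\cM$. Put
\begin{align}
\eta_i=1-\big(a_i(M)-a_i(M-1)\big).
\end{align}
The next lemma shows that $\eta_i$ is an amount of help that pair $i$ must receive. Its first inequality is the recursion of \cite{SunJafar} for two replicated databases.

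\begin{lemma}[Demands of the pairs]\label{lem:pairs}
For all $i\in[s]$, $0\leq m<M$ and $\cI\subseteq[s]$,
\begin{align}
a_i(m+1)&\geq1+\tfrac12a_i(m),\label{p1}\\
\sum_{i\in\cI}\eta_i&\leq\hI(X;v_\cI\,|\,v_{[s]\setminus\cI}),\label{p2}\\
D&\geq K+\hH(X)-\hI(X;v)+\sum_{i=1}^sa_i(M-1).\label{p3}
\end{align}
\end{lemma}
\begin{Proof}
Let $P_i$ denote the two answers of pair $i$. For (\ref{p1}), fix a set $\cM$ of $M-m-1$ messages and a desired index $\theta\notin\cM$. Let $O$ be the contents of all databases outside pair $i$. Then $(P_i,O,\cq)$ determines $W_\theta$, while $O$ leaves the bits $z_i$ uniform. Hence
\begin{align}
\sum_{n\in\text{pair }i}H(A_n|W_\cM,\cq)&\geq H(P_i|O,W_\cM,\cq)\\
&=\tL+H(P_i|O,W_\cM,W_\theta,\cq)\\
&\geq\tL+\frac12\sum_{n\in\text{pair }i}H(A_n|W_\cM,W_\theta,\cq),
\end{align}
where the last step holds because, given $(W_\cM,W_\theta,\cq)$, the content of either database of the pair, taken alone, is independent of $O$. Averaging over $\cM$ and $\theta$ gives (\ref{p1}).

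For (\ref{p2}), let $P'$ be all answers other than $P_\cI$. The bits $z_\cI$ are independent of the contents of the databases that produce $P'$. Therefore
\begin{align}\label{q1}
\sum_{i\in\cI}a_i(M)\geq\frac1{\tL}H(P_\cI|P',\cq,\theta)=\frac1{\tL}H(W_\theta|P',\cq,\theta)+\hH(P_\cI|P')\geq|\cI|+\hH(P_\cI|P').
\end{align}
The $2s$ columns of the pairs are linearly independent, so $\hH(P_\cI)=\sum_{i\in\cI}a_i(M-1)$. By data processing and the independence of all $z_i$ from the helper bits,
\begin{align}\label{q2}
\hI(P_\cI;P')\leq\hI(z_\cI,v_\cI;X,z_{[s]\setminus\cI},v_{[s]\setminus\cI})=\hI(X;v_\cI\,|\,v_{[s]\setminus\cI}).
\end{align}
Now (\ref{p2}) follows from (\ref{q1}) and (\ref{q2}). For $\cI=[s]$ we have $P'=X$, and (\ref{basic}) with (\ref{q2}) gives (\ref{p3}).
\end{Proof}

We rewrite (\ref{p3}) as
\begin{align}\label{master}
D-K\geq\Big[\hH(X)-\lambda\hI(X;v)\Big]+(\lambda-1)\Big[\hI(X;v)-\sum_i\eta_i\Big]+\sum_i\Big[(\lambda-1)\eta_i+a_i(M-1)\Big].
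\end{align}
The first two brackets are nonnegative by (\ref{identity}) and (\ref{p2}). From (\ref{p1}) we get $a_i(m)\geq2-2^{1-m}$.

First consider the code built for a finite $M$. Concavity gives $a_i(M-1)\geq a_i(m)+(M-1-m)(1-\eta_i)$. Using this with $m=1$ and $m=2$, we obtain
\begin{align}\label{kink}
(\lambda-1)\eta_i+a_i(M-1)\geq\frac{M-1+\lambda}{2}+\max\Big\{(M-1-\lambda)\big(\tfrac12-\eta_i\big),\,(\lambda-M+2)\big(\eta_i-\tfrac12\big)\Big\}.
\end{align}
Both coefficients inside the maximum are positive. Hence $D\geq D^*$, and along any sequence of schemes with $D\to D^*$ we have $\eta_i\to\frac12$.

Next consider the code built for $M=\infty$, and a sequence of schemes with bounded $D$ in which the number $M$ of messages tends to infinity. Concavity gives $0\leq1-\eta_i\leq a_i(M)/M\leq D/M$, so $\eta_i\to1$. Each term of the last sum in (\ref{master}) is then at least $\lambda+1-o(1)$, and $D\geq D^*-o(1)$. In both cases, $C_M(\bH)\leq K/D^*$.

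\subsection{The Case of Equality}

Suppose that $C_M(\bH)=K/D^*$. Take a sequence of schemes with $D\to D^*$, with a growing number of messages if $M=\infty$. Put $\eta=\frac12$ for finite $M$ and $\eta=1$ otherwise. Then $\eta_i\to\eta$, and the first two brackets in (\ref{master}) tend to zero. So $\hI(X;v)\to s\eta$, and
\begin{align}
&\hH(X|X_\cK,v)\to0\quad\text{for every standard }\cK,\label{t1}\\
&\hH(X)\to\lambda s\eta,\qquad\sum_e\hH(X_e)\to\lambda s\eta,\label{t2}\\
&\hI(X;v_i)\leq\eta+o(1)\quad\text{for every }i,\label{t3}
\end{align}
where (\ref{t1}) and (\ref{t2}) follow from Lemma~\ref{lem:help}, and (\ref{t3}) follows from the chain rule and (\ref{p2}) with $\cI=[s]\setminus\{i\}$.

We first show that the helpers are almost linear. For random variables $Y,Y'$ on $G=\F_2^m$, the entropic Ruzsa distance is $d[Y;Y']=H(Y+Y')-\frac12H(Y)-\frac12H(Y')$, evaluated on independent copies. It is nonnegative and symmetric, and it satisfies the triangle inequality. We use the following result \cite[Theorem~1.8]{GGMT}: for any $Y,Y'$ there is a subgroup of $G$ whose uniform random variable $U$ satisfies
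\begin{align}\label{pfr}
d[Y;U]+d[Y';U]\leq11\,d[Y;Y'].
\end{align}

\begin{lemma}[Forced linearity]\label{lem:linear}
Let $y,y'$ be independent and uniform on $G$. Let $f_1,\ldots,f_k$, $k\geq2$, be functions on $G$ such that $H(f_i(y)\,|\,f_{i'}(y'),y+y')\leq\epsilon$ for all $i\neq i'$. Then there is a linear map $\pi$ on $G$ such that, for all $i$,
\begin{align}\label{close}
H(f_i(y)|\pi y)+H(\pi y|f_i(y))\leq22(k+1)\epsilon .
\end{align}
\end{lemma}
\begin{Proof}
Since $y'$ is independent of $y$ and also of $y+y'$,
\begin{align}
I(y+y';f_i(y),f_{i'}(y'))=H(f_i(y))-H(f_i(y)|f_{i'}(y'),y+y')\geq H(f_i(y))-\epsilon .
\end{align}
Thus $H(y+y'|f_i(y),f_{i'}(y'))\leq H(y|f_i(y))+\epsilon$, and the same holds with $H(y'|f_{i'}(y'))$ on the right. Let $Y_{i,a}$ be uniform on $f_i^{-1}(a)$. In all averages, the second index of $Y_{i,\cdot}$ is drawn independently from the distribution of $f_i(y)$. The two inequalities give $\mathbb{E}_{a,b}\,d[Y_{i,a};Y_{i',b}]\leq\epsilon$ for $i\neq i'$. Hence there are values $a_1,a_2$ with
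\begin{align}
d[Y_{1,a_1};Y_{2,a_2}]+\mathbb{E}_b\,d[Y_{1,b};Y_{2,a_2}]+\sum_{i=2}^k\mathbb{E}_b\,d[Y_{i,b};Y_{1,a_1}]\leq(k+1)\epsilon .
\end{align}
Apply (\ref{pfr}) to $Y_{1,a_1}$ and $Y_{2,a_2}$. By the triangle inequality, $\mathbb{E}_b\,d[Y_{i,b};U]\leq11(k+1)\epsilon$ for all $i$. Let $\pi$ be the quotient map by the subgroup. For any $Y$ we have $2d[Y;U]=2H(\pi Y)+H(U)-H(Y)$. As $H(U)=m-H(\pi y)$ and $\mathbb{E}_bH(Y_{i,b})=m-H(f_i(y))$,
\begin{align}
2\,\mathbb{E}_b\,d[Y_{i,b};U]=2H(\pi y|f_i(y))-H(\pi y)+H(f_i(y)),
\end{align}
and this equals the left side of (\ref{close}).
\end{Proof}

Let $e\neq e'$ be helpers of the same variable $j$. Choose a branch of $j$ that does not contain $e$, taking the branch of $e'$ if it qualifies. Choose a standard $\cK$ that contains this whole branch, omits $e$, and contains $\cE_{j',0}$ for all $j'\neq j$. Then $e'\in\cK$, and $O=(v,y_{\cK\setminus\{e'\}})$ is independent of $y_{e'}$. One equation of (\ref{parity}), or the sum of two, expresses $y_e+y_{e'}$ as a linear function of $O$ in which some $v_i$ occurs. So $y_e$ and $y_{e'}$ are independent and uniform, and
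\begin{align}
\hH(X_e|X_{e'},y_e+y_{e'})=\hH(X_e|X_{e'},O)\leq\hH(X|X_\cK,v)\to0 .
\end{align}
For each value of $\omega$, apply Lemma~\ref{lem:linear} to the helpers of $j$, taking $\epsilon$ to be the sum of the conditional entropies in its hypothesis. The mean of $\epsilon$ is $o(\tL)$, and the constant in (\ref{close}) does not depend on the dimension. We obtain linear maps $\pi_j$, depending on $\omega$, such that
\begin{align}
\hH(X_e|\pi_jy_e)+\hH(\pi_jy_e|X_e)\to0
\end{align}
for every helper $e$ of $j$. Replacing each $X_e$ by $\pi_jy_e$ changes every quantity in (\ref{t1})--(\ref{t3}) by $o(1)$. We make this replacement from now on.

Let $V_j$ be the row space of a matrix of $\pi_j$, and for $S\subseteq J$ let
\begin{align}
\delta(S)=\frac1{\tL}\,\mathbb{E}_\omega\dim\sum_{j\in S}V_j .
\end{align}
Thus $\hH(X_e)=\delta(j)$ for every helper $e$ of $j$. We check the arcs and the blocks in turn.

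Consider an arc $j\to j'$. Take a standard $\cK$ that contains all branches $\cE_{\cdot,0}$, and a helper $e\notin\cK$ of $j$. By (\ref{parity}), $y_e+y_{e_{j'}}$ is a function of $O=(v,y_{\cK\setminus\{e_{j'}\}})$, which is independent of $y_{e_{j'}}$. Hence, by (\ref{t1}),
\begin{align}\label{arcs}
\delta(\{j,j'\})-\delta(j')=\hH(\pi_jy_{e_{j'}}|\pi_{j'}y_{e_{j'}})=\hH(X_e|X_{e_{j'}},O)\to0 .
\end{align}

Consider a block $S_i$. For each $j\in S_i$ pick a helper $e(j)\in\cE_{j,i}$, and let $X'$ collect the $X_e$ of all helpers that were not picked. Apply $\pi_j$ to (\ref{parity}) and use (\ref{arcs}) for the terms $\pi_jy_{e_{j'}}$. This gives
\begin{align}\label{known}
\hH(\pi_jv_i+X_{e(j)}\,|\,X')\to0,\qquad j\in S_i .
\end{align}
Consequently,
\begin{align}
\delta(S_i)=\hH\big((\pi_jv_i)_{j\in S_i}\big)\geq\hH\big((X_{e(j)})_{j\in S_i}\,|\,X'\big)-o(1)\geq\sum_{j\in S_i}\delta(j)-o(1),
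\end{align}
where the last step holds because $\sum_e\hH(X_e)-\hH(X)\to0$. Also, (\ref{known}) shows that $(\pi_jv_i)_{j\in S_i}$ has vanishing entropy given $X$, so $\delta(S_i)\leq\hI(X;v_i)+o(1)$. With (\ref{t3}), we have shown
\begin{align}\label{sandwich}
\sum_{j\in S_i}\delta(j)-o(1)\leq\delta(S_i)\leq\eta+o(1).
\end{align}
On the other hand, regularity and (\ref{t2}) give
\begin{align}
\sum_{i=1}^s\sum_{j\in S_i}\delta(j)=\Delta\sum_j\delta(j)=\frac1\lambda\sum_e\hH(X_e)\to s\eta .
\end{align}
So both $\sum_{j\in S_i}\delta(j)$ and $\delta(S_i)$ tend to $\eta$, for every $i$.

It remains to remove the averaging. For each scheme in the sequence, take the direct sum of $n$ of the families $(V_j)_{j\in J}$, with each value of $\omega$ used in nearly the proportion of its probability. All dimensions add. For $n$ large enough, the resulting families satisfy (\ref{solvable}) with $t=n\eta\tL$. The system is therefore solvable. This proves (B) and completes the proof of Theorem~\ref{thm:und}.

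\subsection{Converse Proof for Linear Schemes}

Consider a linear scheme for the code of Section~\ref{sec:nonlin}. Let $X$ be the answers of the helpers, let $P$ be the other $k+1$ answers, and let $v=f(t)$. We first claim that
\begin{align}\label{linrepair}
\hH(X)\geq r\,\hI(X;v).
\end{align}
Fix $\omega$ and put $m=(M-1)\tL$. The undesired polynomials form a uniform vector $\psi\in\F_q[x]^m$ of degree less than $r$. Up to a known shift, $X=(\Phi_j\psi(j))_{j\in[2r]}$ for some matrices $\Phi_j$. Let $\mathcal{N}$ be the kernel of this map, and let $\mathcal{N}_t=\{\psi(t):\psi\in\mathcal{N}\}$. For this $\omega$,
\begin{align}
H(X)=rm-\dim\mathcal{N},\qquad I(X;v)=m-\dim\mathcal{N}_t .
\end{align}
If $\psi\in\mathcal{N}$ is divisible by $(x-t)^i$, then $\psi/(x-t)^i\in\mathcal{N}$, because $t\notin[2r]$. Filter $\mathcal{N}$ by the order of vanishing at $t$. Division by $(x-t)^i$ followed by evaluation at $t$ embeds each of the $r$ successive quotients in $\mathcal{N}_t$. So $\dim\mathcal{N}\leq r\dim\mathcal{N}_t$, which gives (\ref{linrepair}).

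The $k+1$ databases that produce $P$ have independent columns, and $z_1,\ldots,z_k$ are independent of the helpers. Arguing as in (\ref{q1}) and (\ref{q2}), with sums over these databases,
\begin{align}
\frac1{\tL}\sum_nH(A_n|Q_n)\geq k+\hH(P|X)\geq k+\sum_n\hH(A_n)-\hI(X;v).
\end{align}
By (\ref{privacy}) and the independence of the messages,
\begin{align}
H(A_n|Q_n)-\tL\hH(A_n)=\frac1M\sum_{i=1}^MI(A_n;W_i|Q_n)\leq\frac1MH(A_n).
\end{align}
Hence $\hI(X;v)\geq k-D/M$. With (\ref{basic}) and (\ref{linrepair}), we get $D\geq K+r(k-D/M)$. For $M\geq r=k^2$, this gives $2D\geq K+k^3$, and so
\begin{align}
R\leq\frac{2(k+1)}{k^2+k+1}<\frac2k .
\end{align}
This completes the proof of Theorem~\ref{thm:nonlin}.

\section{Conclusions}

We studied PIR from non-colluding databases that use an arbitrary linear storage code. With two messages, the capacity is the simple function of the information sets given in Theorem~\ref{thm:two}. With three or more messages, its exact value is undecidable even for binary codes, so effective formulas such as (\ref{mds}) can exist only for restricted classes of codes. We also found codes for which a nonlinear scheme keeps a constant rate while the rate of linear schemes tends to zero. We do not know whether $C_M(\bH)$ can be approximated to any prescribed accuracy by an algorithm, or whether nonlinear schemes can outperform linear ones for binary codes.

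\appendix
\section{Proof of Lemma~\ref{lem:group}}\label{app:group}

Start from a finite presentation of $\Gamma$ as a monoid, with a symbol for each generator and each inverse. Add a symbol $1$ for the empty word, and a symbol for each prefix of each relator and of the input word. This gives a finite set of symbols, among them $1$ and $w$, and a finite set of triples $\tau=(x,y,z)$ such that the relations $xy=z$ present $\Gamma$. Include the triples $(x,1,x)$ and $(1,x,x)$ for all $x$.

\textit{The system.} Let $ab$ range over $12,23,13$, let $c$ be the remaining index, and let $k\in\{1,2\}$. We use the same name for a variable and its subspace. The variables are the points $E_1,E_2,E_3,P_x^{ab}$, with $c_j=2$; the lines $L_{ab},L_\tau$, with $c_j=4$; and $U_k,Z_k$, with $c_j=1$. The arcs are
\begin{align}
E_a,E_b,P_x^{ab}\to L_{ab},\qquad P_x^{12},P_y^{23},P_z^{13}\to L_{(x,y,z)},\qquad U_k\to P_w^{12},
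\end{align}
and the blocks are
\begin{align}
&\{E_1,E_2,E_3\},\quad\{P_x^{ab},E_a,E_c\},\quad\{P_x^{ab},E_b,E_c\},\quad\{L_{ab},E_c\},\quad\{L_\tau,E_1\},\label{b1}\\
&\{U_1,U_2,E_2,E_3\},\quad\{P_1^{12},U_k,Z_k,E_3\}.\label{b2}
\end{align}
The arcs are acyclic, and the $c_j$ add up to $6$ on each block. We make the system regular at the end.

\textit{The case $w=1$.} Suppose that (\ref{solvable}) holds. For subspaces, write $V\approx V'$ if $\dim(V+V')-\dim(V\cap V')=o(t)$. For linear maps, write $g\approx g'$ if $\rank(g-g')=o(t)$. The relation $\approx$ is preserved by sums of subspaces and by products of maps.

By (\ref{b1}), all points have dimension $t/3+o(t)$ and all lines have dimension $2t/3+o(t)$. Up to $\approx$, we may assume that $E_1,E_2,E_3$ are independent and have the same dimension $d$. Then $L_{ab}\approx E_a\oplus E_b$. Intersect $P_x^{ab}$ with $E_a\oplus E_b$, and in the result take a complement of the sum of its intersections with $E_a$ and $E_b$. This loses $o(t)$ dimensions and leaves the graph of an isomorphism between subspaces of codimension $o(t)$ in $E_a$ and $E_b$. Extending it, we find an isomorphism $g_x^{ab}:E_a\to E_b$ whose graph is $\approx P_x^{ab}$. We let maps act on the right.

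For a triple $(x,y,z)$, the graphs of $g_x^{12},g_y^{23},g_z^{13}$ span a space of dimension
\begin{align}\label{graphs}
2d+\rank\big(g_x^{12}g_y^{23}-g_z^{13}\big).
\end{align}
Up to $o(t)$ dimensions they lie in one line, so $g_x^{12}g_y^{23}\approx g_z^{13}$. Identify $E_1,E_2,E_3$ through $g_1^{12}$ and $g_1^{23}$. The triples $(x,1,x)$ and $(1,x,x)$ give $g_x^{12}\approx g_x^{13}\approx g_x^{23}$. Thus $g_x=g_x^{12}$ satisfies $g_1=I$ and $g_xg_y\approx g_z$ for all triples. The equality $w=1$ follows from the relations in a fixed finite number of steps, so $g_w\approx I$ and $P_w^{12}\approx P_1^{12}$.

Now $U_k$ lies in $P_1^{12}$ up to $o(t)$ dimensions, and it meets $P_1^{12}$ in $o(t)$ dimensions by the second block in (\ref{b2}). So $\dim U_k=o(t)$. This contradicts the first block in (\ref{b2}), which requires $\dim U_1+\dim U_2=t/3+o(t)$.

\textit{The case $w\neq1$.} The group $\Gamma$ is infinite and solvable, hence amenable. So there are finite sets $\Omega\subset\Gamma$ of size $d\to\infty$ with $|\Omega x\setminus\Omega|=o(d)$ for every symbol $x$. After adding an element if necessary, $d=2u$ is even. Let $g_x$ be a permutation of $\Omega$ that agrees with right multiplication by $x$ wherever the product lies in $\Omega$, and view it as a binary permutation matrix. Then $g_1=I$ and $\rank(g_xg_y-g_z)=o(u)$ for all triples. The permutation $g_w$ has $o(u)$ fixed points, so it has at most $u+o(u)$ cycles. Hence $\dim\ker(g_w-I)\leq u+o(u)$.

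Let $E_1,E_2,E_3$ be the three coordinate copies of $\F_2^d$ in $\F_2^{6u}$. Let $P_x^{ab}$ be the graph of $g_x$ in $E_a\oplus E_b$, and let each line be the sum of the points that have an arc to it. By (\ref{graphs}), the lines have dimension between $4u$ and $4u+o(u)$. The space $P_w^{12}\cap P_1^{12}$ has dimension at most $u+o(u)$. Choose $U_0\subseteq P_w^{12}$ of dimension $u$ that contains it or is contained in it. Choose $U_1,U_2$ so that any two of $U_0,U_1,U_2$ are complementary in $P_w^{12}$. Then $\dim(U_k\cap P_1^{12})=o(u)$. Let $Z_k$ be a complement of $P_1^{12}+U_k$ in $E_1\oplus E_2$. Every block now spans $\F_2^{6u}$, and (\ref{realizable}) holds.

\textit{Regularity.} Let $\deg j$ be the number of blocks that contain $j$. Choose a multiple $\Delta$ of $6$ that is at least $\Delta_0$ and at least every $\deg j$. For each $j$, add $\Delta-\deg j$ blocks, each made of $j$ and $6-c_j$ empty slots. Since $\sum_jc_j\deg j$ is a multiple of $6$, so is the number of slots. Add blocks of six slots until this number is a multiple of $6\Delta$. Color the slots $1,\ldots,6$ cyclically, going through the blocks in order. Slots in one block then have distinct colors, and each color is used a multiple of $\Delta$ times. Split each color into groups of $\Delta$ slots, and fill each group with one new variable having $c_j=1$.

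The resulting system is $\Delta$-regular. If $w=1$, it is not solvable, since it contains the original system. If $w\neq1$, take a second copy of $\F_2^{6u}$, split it into six coordinate subspaces of dimension $u$, and assign to each new variable the subspace of its color. Then (\ref{realizable}) holds in $\F_2^{12u}$.

\section{Proof of Lemma~\ref{lem:repair}}\label{app:repair}

Let $t=\lfloor(q/2^r)^{1/(r+1)}\rfloor$ and $b=\lfloor ct^r\rfloor$, where $c\in(0,1]$ depends only on $r$ and is chosen below. For large $q$ we have $4r\leq t<q$, $b\geq1$ and $2^rtb\leq q$. Let $\mu_j(y)=\lfloor y'/b\rfloor$, where $y'\in\{0,\ldots,q-1\}$ represents $y/(t-j)$. This function takes $\lceil q/b\rceil=O(q^{1/(r+1)})$ values, which is at most $q^{1/r}$ for large $q$.

Let $f$ be the difference of two polynomials that give the same $2r$ values. We must show that $f(t)=0$. For $j\in[2r]$, the residue $f(j)$ is represented by an integer $n_j$ that is divisible by $t-j$ and satisfies $|n_j|<tb$. The $r$th finite differences of $(n_j)$ vanish modulo $q$ and have absolute value less than $2^rtb\leq q$. So they vanish as integers. By Newton's formula, $n_j=g(j)$ for all $j\in[2r]$, where
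\begin{align}
g(x)=\sum_{i=0}^{r-1}d_i\binom{x-1}{i},\qquad d_i\in\mathbb{Z},\quad|d_i|\leq2^itb .
\end{align}
Then $g(t)\equiv f(t)\pmod q$ and $|g(t)|\leq2^rt^rb\leq2^rc\,t^{2r}$.

The polynomial $r!\,g$ has integer coefficients, so $t-j$ divides $r!\,(g(t)-g(j))$, and hence divides $r!\,g(t)$. The least common multiple of positive integers is at least their product divided by the product of their pairwise greatest common divisors. For the numbers $t-j$, $j\in[2r]$, it is therefore at least $(t/2)^{2r}/\prod_{i<j\leq2r}(j-i)$. If $c$ is small enough in terms of $r$, this exceeds $r!\,|g(t)|$. Thus $g(t)=0$, and $f(t)=0$.

\begin{thebibliography}{99}
\bibitem{Chor} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan. Private information retrieval. \emph{Journal of the ACM}, 45(6):965--981, 1998.
\bibitem{SunJafar} H. Sun and S. A. Jafar. The capacity of private information retrieval. \emph{IEEE Trans. Inf. Theory}, 63(7):4075--4088, 2017.
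\bibitem{Shah} N. B. Shah, K. V. Rashmi, and K. Ramchandran. One extra bit of download ensures perfectly private information retrieval. In \emph{IEEE ISIT}, 2014.
\bibitem{Chan} T. H. Chan, S.-W. Ho, and H. Yamamoto. Private information retrieval for coded storage. In \emph{IEEE ISIT}, 2015. arXiv:1410.5489.
\bibitem{Tajeddine} R. Tajeddine, O. W. Gnilke, and S. El Rouayheb. Private information retrieval from MDS coded data in distributed storage systems. arXiv:1602.01458.
\bibitem{BU} K. Banawan and S. Ulukus. The capacity of private information retrieval from coded databases. \emph{IEEE Trans. Inf. Theory}, 64(3):1945--1956, 2018. arXiv:1609.08138.
\bibitem{Kumar} S. Kumar, H.-Y. Lin, E. Rosnes, and A. Graell i Amat. Achieving maximum distance separable private information retrieval capacity with linear codes. arXiv:1712.03898.
\bibitem{Transitive} R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, A.-L. Horlemann-Trautmann, D. Karpuk, and I. Kubjas. $t$-private information retrieval schemes using transitive codes. \emph{IEEE Trans. Inf. Theory}, 2019.
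\bibitem{Lin} H.-Y. Lin, S. Kumar, E. Rosnes, and A. Graell i Amat. On the fundamental limit of private information retrieval for coded distributed storage. arXiv:1808.09018.
\bibitem{SunTian} H. Sun and C. Tian. Breaking the MDS-PIR capacity barrier via joint storage coding. arXiv:1908.07091.
\bibitem{Xu} J. Xu, L. Shi, P. Lan, and W. Fang. Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions. arXiv:2606.22802.
\bibitem{SunZhang} R. Sun and Y. Zhang. The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers. arXiv:2610.37412.
\bibitem{Multiround} H. Sun and S. A. Jafar. Multiround private information retrieval: Capacity and storage overhead. arXiv:1611.02257.
\bibitem{TianSunChen} C. Tian, H. Sun, and J. Chen. A Shannon-theoretic approach to the storage-retrieval tradeoff in PIR systems. arXiv:2301.02155.
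\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao. On a conjecture of Marton. \emph{Annals of Mathematics}, 201(2):515--549, 2025.
\bibitem{Li} C. T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. \emph{IEEE Trans. Inf. Theory}, 2023.
\bibitem{KY} L. K\"uhne and G. Yashfe. On entropic and almost multilinear representability of matroids. arXiv:2206.03465.
\bibitem{Slofstra} W. Slofstra. The set of quantum correlations is not closed. \emph{Forum of Mathematics, Pi}, 7:e1, 2019.
\bibitem{ConTamo} R. Con and I. Tamo. Nonlinear repair of Reed--Solomon codes. \emph{IEEE Trans. Inf. Theory}, 2022.
\bibitem{Schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Kharlampovich} O. G. Kharlampovich. A finitely presented solvable group with unsolvable word problem. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 45(4):852--873, 1981.
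\end{thebibliography}
\end{document}
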